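\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\sD}{\mathbb{D}}
\newcommand{\sI}{\mathbb{I}}
\newcommand{\sJ}{\mathbb{J}}
\newcommand{\sM}{\mathbb{M}}
\newcommand{\sU}{\mathbb{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Enc}{\mathbf{E}}
\newcommand{\Dec}{\mathbf{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\csp}{CSP}
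\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[One clone, all Turing degrees]{One clone, all Turing degrees: the abstract polymorphism clone does not determine the complexity of a CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity of the constraint satisfaction problem (CSP) of a finite structure depends only on its polymorphism clone as an abstract algebraic object. For $\omega$-categorical structures, it is known to depend only on this clone together with its topology. We prove that the topology cannot be omitted. We construct $\omega$-categorical model-complete cores in a fixed finite signature whose polymorphism clones are all isomorphic, and whose CSPs realise every Turing degree; one of these CSPs is in \textsc{Pspace}. The templates are finite covers of a single structure, twisted according to an arbitrary set of natural numbers. Using the Hrushovski-encoding, in the form developed by Gillibert, Jonu\v{s}as, Kompatscher, Mottet, and Pinsker, we arrange in a finite language that no finite portion of the twist affects the clone. A discontinuous limit then does the same for the entire twist.
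\end{abstract}

\maketitle

\section{Introduction}

\subsection{Constraint Satisfaction Problems}
A \emph{CSP template} is a relational structure $\sA$ in a finite signature. It gives rise to the decision problem $\csp(\sA)$, whose input is a finite structure of the same signature, and whose question is whether the input has a homomorphism to $\sA$. The algebraic approach to such problems studies them through $\Pol(\sA)$, the \emph{polymorphism clone} of the template, which consists of all homomorphisms $\sA^n\to\sA$ for $n\geq 1$.

\subsubsection{Finite templates}
The approach rests on the fact that the concrete functions in $\Pol(\sA)$ do not matter: it is enough to know how they compose. If $\sA$ and $\sB$ are finite and $\Pol(\sA)$ and $\Pol(\sB)$ are isomorphic as \emph{abstract clones}, then $\csp(\sA)$ and $\csp(\sB)$ are polynomial-time equivalent~\cite{BJK}. This is why the complexity of finite-domain CSPs can be described in terms of identities.

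\subsubsection{Infinite templates}
The natural infinite setting for the approach is that of $\omega$-categorical structures. Their polymorphism clones carry a non-discrete topology, that of pointwise convergence, and the known generalisation of the above fact takes it into account.

\begin{theorem}[Bodirsky and Pinsker~\cite{TopoBirk}]\label{thm:birkhoff}
Let $\sA,\sB$ be $\omega$-categorical CSP templates. If there is a clone isomorphism $\Pol(\sA)\to\Pol(\sB)$ which is a homeomorphism, then $\sA$ and $\sB$ are primitively positively bi-interpretable, and $\csp(\sA)$ and $\csp(\sB)$ are polynomial-time equivalent.
\end{theorem}

\subsection{Is the topology needed?}
Theorem~\ref{thm:birkhoff} leaves the following question, which is the computational side of the reconstruction problem discussed in~\cite{TopoBirk,BPP}. To our knowledge, it has remained open.

\begin{question}\label{q:main}
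Let $\sA,\sB$ be $\omega$-categorical CSP templates whose polymorphism clones are isomorphic as abstract clones. Are $\csp(\sA)$ and $\csp(\sB)$ polynomial-time equivalent?
\end{question}

\subsubsection{Reconstruction of the topology}
The answer is positive whenever the topology can be recovered from the abstract clone. This is known for many structures~\cite{BPP}; for monoids of elementary embeddings, general results of this kind go back to Lascar~\cite{Lascar}. A recent survey is~\cite{MP}. In the other direction, Evans and Hewitt~\cite{EH} found two $\omega$-categorical structures whose automorphism groups are isomorphic, but not topologically so. Bodirsky, Evans, Kompatscher, and Pinsker~\cite{BEKP} extended this to polymorphism clones, with one of the two structures in a finite language. Hence the first conclusion of Theorem~\ref{thm:birkhoff} does need the topology. Their result does not, however, separate the complexities of two CSPs.

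\subsubsection{Identities and complexity}
Barto and Pinsker~\cite{BP} showed that for model-complete cores, the standard hardness criterion is a property of the abstract clone: such a core interprets all finite structures primitively positively with parameters if and only if it fails the pseudo-Siggers identity. For identities of height~1, on the other hand, local and global satisfaction can differ~\cite{BMOOPW}. Gillibert, Jonu\v{s}as, Kompatscher, Mottet, and Pinsker~\cite{GJKMP} transferred this phenomenon to finite languages by refining an encoding due to Hrushovski. They also proved that no countable set of identities characterises membership of $\omega$-categorical CSPs in a class which contains $\mathrm{AC}^0$ and misses some Turing degree. That theorem refutes each proposed set of identities separately. It is compatible with a positive answer to Question~\ref{q:main}, in which the entire clone is available as an invariant.

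\subsection{Results}

\subsubsection{One clone, all Turing degrees}
We answer Question~\ref{q:main} in the negative. The abstract clone does not even determine whether the CSP is decidable.

\begin{theorem}\label{thm:main}
There is a family $(\sU_W)_{W\subseteq\N}$ of $\omega$-categorical model-complete cores in a common finite relational signature such that:
\begin{enumerate}[label=\rm(\arabic*)]
\item the clones $\Pol(\sU_W)$ are pairwise isomorphic as abstract clones;
\item $\csp(\sU_W)$ is Turing equivalent to $W$, for every $W\subseteq\N$;
\item $\csp(\sU_\emptyset)$ is in \textsc{Pspace}.
\end{enumerate}
\end{theorem}

The answer remains negative if we only consider decidable CSPs.

\begin{corollary}\label{cor:decidable}
For every computable $t\colon\N\to\N$ there is $W\subseteq\N$ such that $\csp(\sU_W)$ is decidable, but not in time $O(t(n))$.
\end{corollary}

We also obtain a strengthening of the counterexamples in~\cite{EH,BEKP}.

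\begin{corollary}\label{cor:continuum}
Each of the structures $\sU_W$ first-order interprets only countably many of the others, even with parameters. In particular, their common abstract clone underlies continuum many pairwise non-isomorphic topological clones of $\omega$-categorical CSP templates.
\end{corollary}

All our templates have NP-hard CSPs, since they contain the relations $x\neq y$ and $x=y\vee u=v$~\cite{BK}. We do not decide whether membership in P, in particular, is an invariant of the abstract clone. Nor do we answer Question~\ref{q:main} for reducts of finitely bounded homogeneous structures.

\subsubsection{The method}
The templates are obtained from one base structure by attaching two-element fibres and imposing parity constraints on them. Which finite systems of these constraints are satisfiable is governed by an invariant linear form on the space of linear dependencies among the constraints. We find a base with infinitely many independent forms $\gamma_0,\gamma_1,\ldots$, and let $\sU_W$ be given by $\sum_{n\in W}\gamma_n$.

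The central idea of~\cite{GJKMP} is that infinitely many relations of growing arity can be imposed on the polymorphisms of a finite language structure. We use it to hide, for every $n$, a copy of the cover given by $\gamma_n$ inside the base. Endomorphisms of the base then lift to each of these covers in a way which respects composition. A discontinuous linear form on $\F^{\N}$ combines these lifts into a lift to $\sU_W$, and this yields the clone isomorphism.

Several other ingredients have earlier sources. Hiding two-element sets at growing arities in order to obtain discontinuous homomorphisms is an idea of Cherlin and Hrushovski, which also underlies~\cite{EH}. The description of finite covers by cocycles is due to Ahlbrandt and Ziegler~\cite{AZ}. We start from an instance of Hrushovski's $\omega$-categorical predimension construction (see~\cite{Evans,EHN}), which is unrelated to his encoding. The way we obtain infinitely many forms on its square is modelled on Stallings' subgroups of products of free groups~\cite{Stallings}.

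\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the facts we need about the encoding. The forms $\gamma_n$ are constructed in Section~\ref{sec:forms}, and the base structure in Section~\ref{sec:base}. In Section~\ref{sec:covers} we define the templates and prove that their clones are isomorphic. Section~\ref{sec:complexity} analyses their CSPs and completes the proofs of the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and cores}
All structures are relational and at most countable, the domain of $\sA$ is $A$, and $0\in\N$. Maps are applied to tuples componentwise. A countably infinite structure $\sA$ is \emph{$\omega$-categorical} if $\Aut(\sA)$ is \emph{oligomorphic}, i.e., has finitely many orbits on $A^n$ for every $n$. It has \emph{no algebraicity} if for every finite $F\subseteq A$, the pointwise stabiliser of $F$ has only infinite orbits outside $F$. A structure is a \emph{model-complete core} if each of its endomorphisms agrees on each finite set with some automorphism.

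\begin{lemma}\label{lem:core}
Every $\omega$-categorical structure $\sD$ has an induced substructure $\sC$ which is a model-complete core with oligomorphic automorphism group, and such that for every finite $F\subseteq C$ some homomorphism $\sD\to\sC$ fixes $F$ pointwise.
\end{lemma}
\begin{proof}
By~\cite{Cores}, there are a model-complete core $\sC$ with oligomorphic automorphism group and homomorphisms $i\colon\sC\to\sD$ and $r\colon\sD\to\sC$. The endomorphism $ri$ is an embedding, and hence so is $i$; we may take $i$ to be an inclusion. If $\alpha\in\Aut(\sC)$ agrees with $r$ on $F$, then $\alpha^{-1}r$ fixes $F$.
\end{proof}

\subsection{Clones}
An \emph{isomorphism of abstract clones} is a bijection $\xi\colon\Pol(\sA)\to\Pol(\sB)$ which preserves arities, sends each projection to the corresponding projection, and satisfies
\[
\xi(f\circ(g_1,\ldots,g_n))=\xi(f)\circ(\xi(g_1),\ldots,\xi(g_n)).
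\]
No continuity is required. The unary part of $\Pol(\sA)$ is the endomorphism monoid $\End(\sA)$.

\subsection{Linear algebra}
All vector spaces and tensor products are over the two-element field $\F$. We write $\F[Y]$ for the space with basis $Y$, and identify $\F[Y\times Y']$ with $\F[Y]\otimes\F[Y']$. The \emph{weight} $|v|$ of $v\in\F[Y]$ is the size of its support, and its \emph{parity} is $|v|$ modulo~$2$. Maps $Y\to Y'$ and $Y\to\F$ are identified with their linear extensions.

\subsection{The Hrushovski-encoding}
Fix a finite alphabet $\Sigma$. Let $\rho$ be a signature whose symbols are indexed by distinct words over $\Sigma$ of length at least two, the arity of a symbol being the length of its word. Let $\theta$ consist of unary symbols $P,\iota,\tau$, binary symbols $H_s$ for $s\in\Sigma$, and a $4$-ary symbol $S$.

Let $\sJ$ be a $\theta$-structure, and $w$ a word of length $m\geq2$. A \emph{valid $w$-code} in $\sJ$ is a tuple $(a_1,\ldots,a_m,c_1,\ldots,c_m)$ satisfying
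\[
\iota(c_1)\wedge\tau(c_m)\wedge\bigwedge_{i}\bigl(P(a_i)\wedge H_{w_i}(c_i,c_{i+1})\bigr)\wedge\bigwedge_{i\neq j}S(a_i,a_j,c_i,c_j),
\]
where $c_{m+1}:=c_1$. The \emph{decoding} $\Dec\sJ$ is the $\rho$-structure on $P^\sJ$ in which the relation indexed by $w$ consists of the tuples $(a_1,\ldots,a_m)$ that extend to a valid $w$-code. We call $\sJ$ \emph{separated} if the last two entries of every tuple in $S^\sJ$ are distinct and lie outside $P^\sJ$, and no element of $P^\sJ$ occurs in $\iota^\sJ$, $\tau^\sJ$, or any $H_s^\sJ$. In that case the elements $c_i$ of a valid code are distinct, so all relations of $\Dec\sJ$ of arity greater than $|J|$ are empty.

The following combines Propositions~3.10 and~3.12 and Lemma~3.14(1) of~\cite{GJKMP}, in the numbering of the arXiv version.

\begin{theorem}[\cite{GJKMP}]\label{thm:encoding}
For every $\omega$-categorical $\rho$-structure $\sA$ with no algebraicity there is a $\theta$-structure $\Enc\sA$ such that:
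\begin{enumerate}[label=\rm(\arabic*)]
\item $\Enc\sA$ is separated and $\omega$-categorical;
\item $\Dec\Enc\sA=\sA$;
\item if $\sJ$ is a finite separated $\theta$-structure, then every injective homomorphism $\Dec\sJ\to\sA$ extends to an embedding $\sJ\to\Enc\sA$.
\end{enumerate}
\end{theorem}

Since homomorphisms preserve valid codes, (2) implies that every endomorphism of $\Enc\sA$ restricts to an endomorphism of $\sA$.

\section{Infinitely many parity invariants}\label{sec:forms}

We construct an $\omega$-categorical structure $\sM$, a system of parity checks on $M^2$, and infinitely many invariant linear forms on the dependencies among these checks. Checks involving only two points would not do. Their dependencies are the cycles of an $\omega$-categorical graph, which are spanned by cycles of bounded length and hence admit only finitely many invariant forms.

\subsection{Sparse structures}
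Consider structures with two $6$-ary relations $R_0$ and $R_1$. An \emph{edge} is an element of the disjoint union of the two relations. The first entry of an edge is its \emph{head}, and the other five are its \emph{leaves}. For a finite subset $Y$ of such a structure, set
\[
\delta(Y):=|Y|-4\cdot(\text{number of edges with all entries in }Y).
\]
This function is submodular: $\delta(Y\cup Y')+\delta(Y\cap Y')\leq\delta(Y)+\delta(Y')$.

\begin{definition}
A structure is \emph{sparse} if $|Y|\leq 6^{\delta(Y)-1}$ for all its finite non-empty subsets $Y$. The class of finite sparse structures is denoted by $\cK$. For an induced substructure $\sA$ of $\sB$ with $A$ finite, we write $\sA\leq\sB$ if $\delta(A)<\delta(Y)$ for all finite $Y$ with $A\subsetneq Y\subseteq B$.
\end{definition}

A single edge on six distinct points is sparse. If $\sB$ is sparse and $|A|\leq1$, then $\sA\leq\sB$, since $\delta(Y)\geq1$ for non-empty $Y$ and $\delta(Y)\geq2$ if $|Y|\geq2$.

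\begin{lemma}\label{lem:amalg}
Let $\sB_1,\sB_2\in\cK$ intersect in $\sA$, where $\sA\leq\sB_1$ and $\sA\leq\sB_2$. Then their union $\sB$, with no further edges, is in $\cK$, and $\sB_1,\sB_2\leq\sB$.
\end{lemma}
\begin{proof}
Let $Y\subseteq B$ and $Y_i:=Y\cap B_i$. If $Y\not\subseteq B_1$, then by submodularity
\[
\delta(Y)-\delta(Y_1)=\delta(Y_2)-\delta(Y_2\cap A)\geq\delta(Y_2\cup A)-\delta(A)\geq1.
\]
This shows $\sB_1\leq\sB$, and symmetrically $\sB_2\leq\sB$. Sparseness only has to be checked for sets $Y$ contained in neither $B_1$ nor $B_2$. We may assume $|Y_1|\geq|Y_2|$, and then $|Y|\leq2|Y_1|\leq6^{\delta(Y_1)}\leq6^{\delta(Y)-1}$.
\end{proof}

\begin{proposition}\label{prop:M}
There is an $\omega$-categorical sparse structure $\sM$ into which every member of $\cK$ embeds.
\end{proposition}
\begin{proof}
The relation $\leq$ is transitive by submodularity, and $(\cK,\leq)$ has amalgamation, also over the empty structure, by Lemma~\ref{lem:amalg}. Fra\"iss\'e's theorem for classes with distinguished embeddings (see~\cite{Evans,EHN}) yields a countable sparse $\sM$ which embeds all members of $\cK$, and in which every isomorphism between finite substructures $\sA,\sA'\leq\sM$ extends to an automorphism.

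Given $n\geq1$ elements of $M$, consider the finite sets containing them on which $\delta$ is minimal. These sets have size at most $6^{n-1}$, and a largest one induces a substructure $\sA\leq\sM$. There are finitely many structures of this size with a distinguished $n$-tuple, up to isomorphism. Hence $\Aut(\sM)$ is oligomorphic.
\end{proof}

For a sparse structure $\sB$, define linear maps
\[
\ell\colon\F[R_0^\sB]\oplus\F[R_1^\sB]\to\F[B]\qquad\text{and}\qquad h\colon\F[R_1^\sB]\to\F[B]
\]
by letting $\ell$ send an edge to the sum of its leaves, and $h$ send an edge to its head.

\begin{lemma}\label{lem:expansion}
We have $|\ell(g)|>|g|$ for all $g\neq0$. In particular, $\ell$ is injective.
\end{lemma}
\begin{proof}
Let $m:=|g|$, and let $Y$ be the set of entries of the $m$ edges in the support of $g$. Since $\delta(Y)\geq1$, we have $|Y|>4m$, so more than $3m$ points occur as leaves. These points fill $5m$ positions. Hence more than $2\cdot3m-5m=m$ of them fill exactly one position, and all those lie in the support of $\ell(g)$.
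\end{proof}

We can therefore define linear maps $\pi\colon\im\ell\to\F[B]$ and $\beta\colon\im\ell\to\F$ by
\[
\pi(\ell(g_0+g_1)):=h(g_1),\qquad\beta(\ell(g_0+g_1)):=|g_0|\bmod 2\qquad\text{for }g_i\in\F[R_i^\sB].
\]
By Lemma~\ref{lem:expansion}, $|\pi(v)|<|v|$ for all non-zero $v\in\im\ell$.

\subsection{Checks and cycles}

\begin{definition}
A \emph{check} of a sparse structure $\sB$ is a tuple of one of the following three kinds, labelled with its kind. Each check has a list of \emph{pairs} in $B^2$; below, $i$ runs from $1$ to $5$.
\begin{enumerate}[label=\rm(\arabic*)]
\item Two $R_1$-edges $(a,b_1,\ldots,b_5)$ and $(a',b_1',\ldots,b_5')$, with the ten pairs $(b_i,a')$ and $(a,b_i')$.
\item An $R_0$-edge $(a,b_1,\ldots,b_5)$ followed by a point $a'$, with the five pairs $(b_i,a')$.
\item A point $a'$ followed by an $R_0$-edge $(a,b_1,\ldots,b_5)$, with the five pairs $(a',b_i)$.
\end{enumerate}
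Let $\Ch(\sB)$ be the vector space which has the checks as a basis, and let $\partial\colon\Ch(\sB)\to\F[B^2]$ send each check to the sum of its pairs. The elements of $Z(\sB):=\ker\partial$ are called \emph{cycles}.
\end{definition}

We write $z\in\Ch(\sB)$ as $(z_1,z_2,z_3)$ according to the three kinds, so that
\begin{equation}\label{eq:boundary}
\partial z=(\ell\otimes h)z_1+(h\otimes\ell)z_1+(\ell\otimes1)z_2+(1\otimes\ell)z_3.
\end{equation}
Let $z\mapsto z^*$ be the linear map $\Ch(\sB)\to\F[B]$ which sends a check of the third kind to its point $a'$, and all other checks to $0$. The next lemma shows that if $z$ is a cycle, then $\pi$ can be applied to $z^*$ indefinitely.

\begin{lemma}\label{lem:iterate}
For every $z\in Z(\sB)$ there is a subspace $Q\subseteq\im\ell$ with $z^*\in Q$ and $\pi(Q)\subseteq Q$.
\end{lemma}
\begin{proof}
For a linear form $\varphi$ on $\F[R_0^\sB]\oplus\F[R_1^\sB]$, set
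\[
v_\varphi:=(h\otimes\varphi)z_1+(1\otimes\varphi)z_3\in\F[B],
\]
and let $Q$ be the space of all these vectors. Taking $\varphi$ to be $1$ on $R_0$-edges and $0$ on $R_1$-edges shows $z^*\in Q$.

Now let $\varphi$ be arbitrary. As $\ell$ is injective, there is a linear form $\mu$ on $\F[B]$ with $\mu\ell=\varphi$. Applying $1\otimes\mu$ to~\eqref{eq:boundary} and using $\partial z=0$, we obtain
\[
v_\varphi=\ell(g_0+g_1),\qquad\text{where } g_0:=(1\otimes\mu)z_2\in\F[R_0^\sB]\text{ and }g_1:=(1\otimes\mu h)z_1\in\F[R_1^\sB].
\]
Thus $v_\varphi\in\im\ell$. Moreover $\pi(v_\varphi)=(h\otimes\mu h)z_1=v_\psi$, where $\psi$ is $0$ on $R_0$-edges and equals $\mu h$ on $R_1$-edges.
\end{proof}

\begin{definition}
For $n\in\N$, the linear form $\gamma_n$ on $Z(\sB)$ is given by $\gamma_n(z):=\beta(\pi^n(z^*))$.
\end{definition}

\begin{proposition}\label{prop:gamma}
The following hold.
\begin{enumerate}[label=\rm(\arabic*)]
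\item If $n\geq|z^*|$, then $\gamma_n(z)=0$. In particular, $\gamma_n$ vanishes on $Z(\sB)$ if $n\geq|B|$.
\item If $f\colon\sB\to\sB'$ is a homomorphism of sparse structures and $z\in Z(\sB)$, then $f(z)\in Z(\sB')$ and $\gamma_n(f(z))=\gamma_n(z)$ for all $n$.
\item From $n\in\N$ one can compute $\sB_n\in\cK$ and $\zeta_n\in Z(\sB_n)$ such that $\gamma_m(\zeta_n)=1$ if and only if $m=n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) holds because $\pi$ decreases the weight of non-zero vectors.

(2) The linear maps induced by $f$ preserve parity and commute with $\ell$, $h$, $\partial$, and $z\mapsto z^*$. Hence they commute with $\pi$ and preserve $\beta$.

(3) Start with a single $R_0$-edge $t$ on six points, and set $v_0:=\ell(t)$. For $i=0,\ldots,n-1$, attach to each point in the support of $v_i$ an $R_1$-edge which has this point as its head and five new points as its leaves. Let $g_i$ be the sum of these edges, and set $v_{i+1}:=\ell(g_i)$; note that $h(g_i)=v_i$. The resulting structure $\sB_n$ is sparse by Lemma~\ref{lem:amalg}. Define
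\[
\zeta_n:=\Bigl(\sum_{i+j=n-1}g_i\otimes g_j,\ \ t\otimes v_n,\ \ v_n\otimes t\Bigr).
\]
The first component contributes to $\partial\zeta_n$ the telescoping sum
\[
\sum_{i+j=n-1}(v_{i+1}\otimes v_j+v_i\otimes v_{j+1})=v_n\otimes v_0+v_0\otimes v_n,
\]
which is cancelled by the other two components. So $\zeta_n$ is a cycle, and $\zeta_n^*=v_n$. The claim follows since $\pi(v_{i+1})=v_i$ and $\beta(v_{i+1})=0$, whereas $\pi(v_0)=0$ and $\beta(v_0)=1$.
\end{proof}

\subsection{Extending the forms}
For $W\subseteq\N$, set $\gamma_W:=\sum_{n\in W}\gamma_n$. On each cycle this is a finite sum, by Proposition~\ref{prop:gamma}(1). Fix a linear projection of $\Ch(\sM)$ onto $Z(\sM)$, and let $\sigma_n$ and $\sigma_W$ be its compositions with $\gamma_n$ and $\gamma_W$. These are linear forms on $\Ch(\sM)$ extending $\gamma_n$ and $\gamma_W$, and for every check $r$,
\begin{equation}\label{eq:finite}
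\sigma_n(r)=0\text{ for all but finitely many }n,\qquad\sigma_W(r)=\sum_{n\in W}\sigma_n(r).
\end{equation}
Different extensions are compared by means of the following observation.

\begin{lemma}\label{lem:coboundary}
Let $\sB$ be sparse. Two linear forms $\sigma,\sigma'$ on $\Ch(\sB)$ agree on $Z(\sB)$ if and only if $\sigma+\sigma'=c\circ\partial$ for some $c\colon B^2\to\F$.
\end{lemma}
\begin{proof}
A form vanishes on $\ker\partial$ if and only if it factors through $\im\partial$, and every form on $\im\partial$ extends to $\F[B^2]$.
\end{proof}

\section{Encoding the invariants in a finite language}\label{sec:base}

Let $e$ be an endomorphism of $\sM$. By Proposition~\ref{prop:gamma}(2) and Lemma~\ref{lem:coboundary}, the equation $\sigma_n\circ e+\sigma_n=c\circ\partial$ has a solution $c$. In this section we build a CSP template whose endomorphisms come with distinguished solutions, for all $n$ at once, which are compatible with composition.

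\subsection{An infinite language structure}
Let $X$ be a countably infinite set. An \emph{$n$-name} is a tuple of $n+2$ distinct elements of $X$, and a \emph{name} is an $n$-name for some $n\in\N$. We fix a map $p\colon X\to M$ and a \emph{bit} $b(\mathbf x)\in\F$ for every name $\mathbf x$, subject to the following extension property.
\begin{itemize}
\item[$(\ast)$] Let $Y\subseteq X$ be finite, let $a\in M$, and prescribe a bit for every injective tuple of length at least two over $Y\cup\{\bullet\}$ in which the new symbol $\bullet$ occurs. Then there is $x\in X\setminus Y$ with $p(x)=a$ such that substituting $x$ for $\bullet$ yields names with the prescribed bits.
\end{itemize}
Such $p$ and $b$ are obtained by adding one element at a time, since there are only countably many requirements. We say that $\mathbf x$ is a name \emph{of} the pair $[\mathbf x]:=(p(x_1),p(x_2))$. By~$(\ast)$, every pair in $M^2$ has $n$-names with either bit, for every $n$.

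\begin{definition}\label{def:A}
The structure $\sA$ has domain $X$ and the following relations:
\begin{itemize}
\item the preimages under $p$ of equality, of $R_0^\sM$, and of $R_1^\sM$;
\item for $n\in\N$, the relation $N_n$ of all $(\mathbf x,\mathbf y)$ such that $\mathbf x,\mathbf y$ are $n$-names of the same pair and $b(\mathbf x)+b(\mathbf y)=1$;
\item for $n\in\N$ and $j\in\{1,2,3\}$, the relation $K_{j,n}$ of all $(\mathbf y,\mathbf x_1,\ldots,\mathbf x_k)$ such that $r:=p(\mathbf y)$ is a check of kind $j$, the tuples $\mathbf x_1,\ldots,\mathbf x_k$ are $n$-names of the $k$ pairs of $r$, in order, and
\[
b(\mathbf x_1)+\cdots+b(\mathbf x_k)=\sigma_n(r).
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:A}
The structure $\sA$ is $\omega$-categorical and has no algebraicity.
\end{lemma}
\begin{proof}
Let $f\in\Aut(\sM)$, and for each $n$ choose $c_n\colon M^2\to\F$ with $\sigma_n\circ f+\sigma_n=c_n\circ\partial$. Call a partial injection $\alpha$ of $X$ \emph{compatible} with these data if $p\alpha=fp$ on its domain, and
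\[
b(\alpha(\mathbf x))=b(\mathbf x)+c_n([\mathbf x])
\]
for all $n$ and all $n$-names $\mathbf x$ within its domain. By~$(\ast)$, any element can be added to the domain or to the range of a finite compatible map. So every such map extends to a compatible permutation. A compatible permutation is an automorphism of $\sA$: this is clear for all relations except $K_{j,n}$, and there both sides of the defining equation change by $c_n(\partial r)$.

It follows that every automorphism of $\sM$ is induced by one of $\sA$. Taking $f$ to be the identity and $c_n=0$, it also follows that two injective tuples lie in the same orbit if they have the same image under $p$ and corresponding names within them have the same bits. An $m$-tuple contains only a bounded number of names, and $\sM$ is $\omega$-categorical; hence so is $\sA$. Finally, if $F\subseteq X$ is finite and $x\notin F$, then $(\ast)$ provides infinitely many elements with the same image under $p$ and the same bits over $F$ as $x$. They all lie in the orbit of $x$ under the stabiliser of $F$.
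\end{proof}

\subsection{The base structure}
The relations of $\sA$ fall into seven families: the three preimages, $(N_n)_n$, and $(K_{j,n})_n$ for $j=1,2,3$. Within each family the arities are distinct and at least two. We take one letter for each family, and index the $m$-ary member of family $s$ by the word $s^m$. Theorem~\ref{thm:encoding} now applies to $\sA$.

\begin{definition}
The CSP template $\sD$ is the disjoint union of $\Enc\sA$ and $\sM$, expanded by a unary predicate for each of the two parts, by the graph of $p\colon X\to M$, and by the relation $\neq$. Let $\sC$ be a substructure of $\sD$ as in Lemma~\ref{lem:core}.
\end{definition}

The lemma is applicable because $\sD$ is $\omega$-categorical. Indeed, every automorphism of $\Enc\sA$ restricts to an automorphism of $\sA$, induces via $p$ an automorphism of $\sM$, and so extends to $\sD$. As $p$ is surjective, these extensions form an oligomorphic group. Since $\neq$ is among the relations, $\sC$ is infinite.

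We write $\sM_\sC$ for the substructure of $\sM$ induced on $M\cap C$, and set $\sM_\sD:=\sM$. The forms $\sigma_n$ and $\sigma_W$ restrict to $\Ch(\sM_\sC)$, where they extend $\gamma_n$ and $\gamma_W$ by Proposition~\ref{prop:gamma}(2).

\begin{proposition}\label{prop:cocycle}
For every $W\subseteq\N$ one can assign to each $e\in\End(\sC)$ a map $c_e\colon M_\sC^2\to\F$ such that, for all $e,e'\in\End(\sC)$,
\begin{align}
c_e\circ\partial&=\sigma_W\circ e+\sigma_W,\label{eq:lift}\\
c_{ee'}&=c_{e'}+c_e\circ e'.\label{eq:cocycle}
\end{align}
\end{proposition}
\begin{proof}
Endomorphisms of $\sD$ commute with $p$ and preserve all relations of $\sA$. Let $F\subseteq C$ be finite, and let $f\colon\sD\to\sC$ fix $F$. For $e\in\End(\sC)$, the map $ef$ is an endomorphism of $\sD$ which agrees with $e$ on $F$. So $e$ preserves the relations of $\sA$ on tuples from $X\cap C$. Moreover, if $F$ contains the entries of $q\in M_\sC^2$, we can apply $f$ to two $n$-names of $q$ related by $N_n$. This shows that $q$ has $n$-names in $X\cap C$ with either bit. In particular, $M_\sC\subseteq p(X\cap C)$.

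We first treat the case $W=\{n\}$. For $q\in M_\sC^2$, pick an $n$-name $\mathbf x$ of $q$ in $X\cap C$. Then $e(\mathbf x)$ is an $n$-name of $e(q)$, and we set
\[
c^n_e(q):=b(e(\mathbf x))+b(\mathbf x).
\]
Two names with different bits give the same value because $e$ preserves $N_n$. Two names with equal bits do so as well, as both can be compared to a name with the other bit. So $c^n_e$ is well-defined, and computing $c^n_e(e'(q))$ from the name $e'(\mathbf x)$ gives~\eqref{eq:cocycle}. For~\eqref{eq:lift}, let $r$ be a check of $\sM_\sC$ of kind $j$. Choose in $X\cap C$ a tuple $\mathbf y$ with $p(\mathbf y)=r$, and $n$-names $\mathbf x_1,\ldots,\mathbf x_k$ of the pairs of $r$ whose bits sum to $\sigma_n(r)$. Since $e$ preserves $K_{j,n}$, the bits of the names $e(\mathbf x_i)$ sum to $\sigma_n(e(r))$. Hence $c^n_e(\partial r)=\sigma_n(e(r))+\sigma_n(r)$.

Now let $W$ be arbitrary. The map $(\varepsilon_n)_n\mapsto\sum_{n\in W}\varepsilon_n$ is a linear form on the finitely supported sequences in $\F^\N$. Using the axiom of choice, extend it to a linear form $\Lambda$ on all of $\F^\N$, and set
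\[
c_e(q):=\Lambda\bigl((c^n_e(q))_{n\in\N}\bigr).
\]
Equation~\eqref{eq:cocycle} holds by linearity of $\Lambda$. For a check $r$, linearity and~\eqref{eq:finite} give
\[
c_e(\partial r)=\Lambda\bigl((\sigma_n(e(r))+\sigma_n(r))_{n\in\N}\bigr)=\sigma_W(e(r))+\sigma_W(r).\qedhere
\]
\end{proof}

\section{The covers and their polymorphism clones}\label{sec:covers}

We now attach a two-element fibre to every pair. We do so both over $\sC$, which yields our templates, and over $\sD$, where the CSP is easier to analyse.

\subsection{The templates}

\begin{definition}\label{def:cover}
Let $\sB\in\{\sC,\sD\}$ and $W\subseteq\N$. The domain of $\sB[W]$ is the disjoint union of $B$ and $M_\sB^2\times\F$. Its relations are those of $\sB$, with $\neq$ extended to the whole domain, and the following:
\begin{itemize}
\item the relation $x=y\vee u=v$ on the whole domain;
\item the \emph{fibre relation}, consisting of all triples $((q,\varepsilon),a,a')$ with $q=(a,a')$;
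\item for $j\in\{1,2,3\}$, the relation $K_j$ of all tuples $(r,(q_1,\varepsilon_1),\ldots,(q_k,\varepsilon_k))$ such that $r$ is a check of $\sM_\sB$ of kind $j$ with pairs $q_1,\ldots,q_k$, and $\varepsilon_1+\cdots+\varepsilon_k=\sigma_W(r)$.
\end{itemize}
We set $\sU_W:=\sC[W]$.
\end{definition}

The signature is finite and does not depend on $W$. Let $\sB,\sB'\in\{\sC,\sD\}$. For a homomorphism $e\colon\sB\to\sB'$ and a map $c\colon M_\sB^2\to\F$, denote by $\langle e,c\rangle$ the extension of $e$ which sends $(q,\varepsilon)$ to $(e(q),\varepsilon+c(q))$. Such maps compose according to
\begin{equation}\label{eq:compose}
\langle e,c\rangle\circ\langle e',c'\rangle=\langle ee',\,c'+c\circ e'\rangle.
\end{equation}

\begin{lemma}\label{lem:homs}
The homomorphisms $\sB[W]\to\sB'[W]$ are precisely the maps $\langle e,c\rangle$ with $c\circ\partial=\sigma_W\circ e+\sigma_W$. Every homomorphism $e\colon\sB\to\sB'$ has such an extension, and if $e$ is an automorphism, then so is each of these extensions.
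\end{lemma}
\begin{proof}
Because of the unary predicates, a homomorphism $\sB[W]\to\sB'[W]$ restricts to a homomorphism $e\colon\sB\to\sB'$. It sends the fibre over $q$ injectively to the fibre over $e(q)$, and so has the form $\langle e,c\rangle$. Any map of this form is injective, and preserves all relations except possibly the $K_j$. It preserves those if and only if $\sigma_W(r)+c(\partial r)=\sigma_W(e(r))$ for all checks $r$.

A suitable $c$ exists for every $e$ by Proposition~\ref{prop:gamma}(2) and Lemma~\ref{lem:coboundary}. If $e$ is an automorphism, then $\langle e^{-1},c\circ e^{-1}\rangle$ is inverse to $\langle e,c\rangle$ and satisfies the same criterion.
\end{proof}

\begin{proposition}\label{prop:templates}
The structure $\sU_W$ is an $\omega$-categorical model-complete core, and $\csp(\sU_W)=\csp(\sD[W])$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:homs}, there are homomorphisms in both directions between $\sC[W]$ and $\sD[W]$, so their CSPs are equal. All automorphisms of $\sC$ extend to $\sU_W$ and the fibres are finite, so $\sU_W$ is $\omega$-categorical.

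Let $\langle e,c\rangle\in\End(\sU_W)$, let $F\subseteq C$ be finite, and set $\Omega:=(F\cap M)^2$. We need an automorphism which agrees with $\langle e,c\rangle$ on $F\cup(\Omega\times\F)$. Let $L:=\partial(\Ch(\sM_\sC))$. The space $L\cap\F[\Omega]$ is finite, so it lies in the span of $\partial r_1,\ldots,\partial r_m$ for finitely many checks $r_i$ of $\sM_\sC$. Choose $\alpha\in\Aut(\sC)$ agreeing with $e$ on $F$ and on all $r_i$, and extend it to an automorphism $\langle\alpha,c'\rangle$. Then $c(\partial r_i)=c'(\partial r_i)$ for all $i$, so $c+c'$ vanishes on $L\cap\F[\Omega]$. Hence there is a linear form $c''$ on $\F[M_\sC^2]$ which vanishes on $L$ and equals $c+c'$ on $\F[\Omega]$. The automorphism $\langle\alpha,c'+c''\rangle$ is as required.
\end{proof}

\subsection{The isomorphism}

\begin{proposition}\label{prop:iso}
For every $W\subseteq\N$, the abstract clones $\Pol(\sU_\emptyset)$ and $\Pol(\sU_W)$ are isomorphic.
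\end{proposition}
\begin{proof}
Take the maps $c_e$ provided for $W$ by Proposition~\ref{prop:cocycle}. Since $\sigma_\emptyset=0$, the endomorphisms of $\sU_\emptyset$ are the maps $\langle e,c\rangle$ with $c\circ\partial=0$. By Lemma~\ref{lem:homs} and~\eqref{eq:lift},
\[
\xi(\langle e,c\rangle):=\langle e,c+c_e\rangle
\]
defines a bijection from $\End(\sU_\emptyset)$ onto $\End(\sU_W)$. By~\eqref{eq:compose} and~\eqref{eq:cocycle},
\[
\xi(\langle e,c\rangle)\circ\xi(\langle e',c'\rangle)=\langle ee',\,c'+c\circ e'+c_{e'}+c_e\circ e'\rangle=\xi(\langle e,c\rangle\circ\langle e',c'\rangle).
\]
So $\xi$ is an isomorphism of monoids.

Suppose that a polymorphism $f$ of either structure depends on two different coordinates $i$ and $j$. Pick tuples $\mathbf x,\mathbf y$ which differ only at $i$, and tuples $\mathbf u,\mathbf v$ which differ only at $j$, such that $f(\mathbf x)\neq f(\mathbf y)$ and $f(\mathbf u)\neq f(\mathbf v)$. Then $f$ violates $x=y\vee u=v$, a contradiction. Hence every polymorphism has the form $(x_1,\ldots,x_n)\mapsto g(x_i)$ for an endomorphism $g$. As endomorphisms are injective, $g$ and $i$ are unique. Sending this polymorphism to $(x_1,\ldots,x_n)\mapsto\xi(g)(x_i)$ thus extends $\xi$ to an isomorphism of clones.
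\end{proof}

\section{The complexity of the covers}\label{sec:complexity}

It remains to show that $\csp(\sD[W])$ and $W$ can be computed from each other. We first describe the CSP by conditions which do not refer to the choices made in constructing $\sD$.

\subsection{Admissible structures}

\begin{definition}\label{def:adm}
A finite structure $\sJ$ in the signature of $\sD[W]$ is \emph{$W$-admissible} if it satisfies the following.
\begin{enumerate}[label=\rm(A\arabic*)]
\item Its domain is a disjoint union of sets $J_0$, $B$, and $B^2\times\F$, the first two being given by the predicates for $\Enc\sA$ and $\sM$. The $\theta$-relations lie within $J_0$ and form a separated structure $\sJ_0$. The relations $R_0,R_1$ lie within $B$ and form a structure $\sB\in\cK$. The relation for $p$ is the graph of a map $P^\sJ\to B$. The relations $\neq$ and $x=y\vee u=v$ and the fibre relation are as in Definition~\ref{def:cover}.
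\item The relations $K_j$ are as in Definition~\ref{def:cover}, for the checks of $\sB$, with $\sigma_W$ replaced by some linear form $\sigma'$ on $\Ch(\sB)$ extending $\gamma_W$.
\item There are linear forms $\sigma_n'$ on $\Ch(\sB)$ extending $\gamma_n$, and bits for the injective tuples of length at least two over $P^\sJ$, such that every tuple in a relation of $\Dec\sJ_0$ satisfies the condition defining this relation in Definition~\ref{def:A}. Here the condition is read with $\sB$, the map $p$ of $\sJ$, the forms $\sigma_n'$, and the chosen bits.
\end{enumerate}
\end{definition}

If (A3) holds for one choice of extensions $\sigma_n'$, then it holds for every choice. Indeed, by Lemma~\ref{lem:coboundary} any other extension has the form $\sigma_n'+c_n\circ\partial$, and we can add $c_n([\mathbf x])$ to the bit of each $n$-name $\mathbf x$.

\begin{lemma}\label{lem:adm}
Every $W$-admissible structure has a homomorphism to $\sD[W]$. Conversely, if a finite structure $\sI$ has a homomorphism to $\sD[W]$, then it has one to a $W$-admissible structure with $|J_0|\leq|I|$ and $|B|\leq2|I|$.
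\end{lemma}
\begin{proof}
Let $\sJ$ be $W$-admissible. By Proposition~\ref{prop:M} we may assume that $\sB$ is an induced substructure of $\sM$, and by the preceding remark that $\sigma_n'$ is the restriction of $\sigma_n$. Repeated use of~$(\ast)$ gives an injection $P^\sJ\to X$ which respects $p$ and the bits from~(A3). It is a homomorphism $\Dec\sJ_0\to\sA$, and so extends to an embedding $\sJ_0\to\Enc\sA$ by Theorem~\ref{thm:encoding}(3). By (A2) and Lemma~\ref{lem:coboundary}, there is $c\colon B^2\to\F$ with $\sigma'+\sigma_W=c\circ\partial$ on $\Ch(\sB)$. The embedding of $\sJ_0$, the inclusion of $B$, and the map $(q,\varepsilon)\mapsto(q,\varepsilon+c(q))$ together form a homomorphism $\sJ\to\sD[W]$.

Conversely, consider the image of a homomorphism $\sI\to\sD[W]$. Let $J_0$ be its part in $\Enc\sA$. Let $B$ consist of its part in $M$, of $p(J_0\cap X)$, and of the entries of all pairs whose fibre it meets. The substructure induced on $J_0\cup B\cup(B^2\times\F)$ contains the image and has the required size. It is $W$-admissible, as witnessed by the restrictions of $\sigma_W$, $\sigma_n$, and $b$; for (A3), note that the relations of $\Dec\sJ_0$ are contained in those of $\Dec\Enc\sA=\sA$.
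\end{proof}

\subsection{The two reductions}

\begin{proposition}\label{prop:upper}
There is a polynomial-space algorithm which, given a finite structure $\sI$ and the set $\{n\in W\mid n<2|I|\}$, decides whether $\sI\in\csp(\sD[W])$.
\end{proposition}
\begin{proof}
We run through all structures $\sJ$ within the size bounds of Lemma~\ref{lem:adm} and all maps $I\to J$. It suffices to test admissibility in polynomial space.

Condition (A1) is tested directly, going through all subsets of $B$ for sparseness. By Gaussian elimination we can compute in polynomial time a basis of $Z(\sB)$, the values of $\gamma_n$ on it, and extensions $\sigma_n'$, for all $n<|B|$. For $n\geq|B|$ the form $\gamma_n$ vanishes by Proposition~\ref{prop:gamma}(1), and we take $\sigma_n':=0$. In particular, the given part of $W$ determines $\gamma_W$ on $Z(\sB)$. This allows us to test (A2), since the only candidate for $\sigma'$ can be read off the relations $K_j$.

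For (A3), recall that the non-empty relations of $\Dec\sJ_0$ have arity at most $|J_0|$. Membership of a tuple in one of them is decided in polynomial space by trying all possible codes. So we can verify those parts of the defining conditions which do not involve bits. What remains is a system of linear equations over $\F$ whose unknowns are the bits. It has size $2^{|I|^{O(1)}}$, and each of its coefficients can be computed in polynomial space. The rank of a matrix over $\F$ is computable in uniform $\mathrm{NC}^2$~\cite{Mulmuley}, so solvability of a system of size $s$ can be decided in space $O(\log^2s)$. Recomputing the coefficients whenever they are needed, we decide (A3) in polynomial space.
\end{proof}

\begin{proposition}\label{prop:lower}
There is an algorithm, independent of $W$, which decides $W$ with an oracle for $\csp(\sD[W])$, and whose running time is bounded by a computable function independent of $W$.
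\end{proposition}
\begin{proof}
On input $n$, compute $\sB_n$ and $\zeta_n$ as in Proposition~\ref{prop:gamma}(3). For every $V\subseteq\{0,\ldots,|B_n|-1\}$, compute an extension $\sigma'$ of $\gamma_V$ to $\Ch(\sB_n)$, and let $\sJ_V$ be the $V$-admissible structure given by $J_0=\emptyset$, $\sB=\sB_n$, and $\sigma'$. Ask the oracle about all the structures $\sJ_V$.

If $V=W\cap\{0,\ldots,|B_n|-1\}$, then $\sJ_V$ is $W$-admissible, so at least one answer is positive. Now let $V$ be any set for which $\sJ_V$ has a homomorphism to $\sD[W]$. As in the proof of Lemma~\ref{lem:homs}, it is given by a homomorphism $e\colon\sB_n\to\sM$ and a map $c$ with $c\circ\partial=\sigma_W\circ e+\sigma'$. Evaluating at the cycle $\zeta_n$ yields
\[
\gamma_V(\zeta_n)=\gamma_W(e(\zeta_n))=\gamma_W(\zeta_n).
\]
By the choice of $\zeta_n$, this says that $n\in V$ if and only if $n\in W$. So any positive answer tells us whether $n\in W$.
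\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:templates}, the structures $\sU_W$ are $\omega$-categorical model-complete cores with $\csp(\sU_W)=\csp(\sD[W])$. Item~(1) follows from Proposition~\ref{prop:iso}, item~(2) from Propositions~\ref{prop:upper} and~\ref{prop:lower}, and item~(3) from Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decidable}]
By Proposition~\ref{prop:lower}, there is a computable $t'$, depending only on $t$, such that $W$ is decidable in time $O(t')$ whenever $\csp(\sU_W)$ is decidable in time $O(t)$. By the time hierarchy theorem, some decidable $W$ is not decidable in time $O(t')$. For this set, $\csp(\sU_W)$ is decidable by Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
By Proposition~\ref{prop:lower}, $\csp(\sU_W)$ determines $W$, so the structures $\sU_W$ are pairwise non-isomorphic. An interpretation of a finite language structure is given by finitely many formulas and parameters, so each $\sU_W$ interprets only countably many of them. The second statement now follows from Theorem~\ref{thm:birkhoff}.
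\end{proof}

\end{document}
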